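\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathsf T}
\def\Rep{\mathrm{Rep}}
\def\Hom{\mathrm{Hom}}

\begin{document}

\title[Complementary polytopes of integer matrices]
{Complementary polytopes of integer matrices and the values of
Tutte quasi-polynomials at positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen wrote the rank generating polynomial of a graph as a sum of
products of Ehrhart polynomials, with one term for each cut-Eulerian
class of orientations. We extend this formula to every integer matrix
$A$, with no unimodularity assumption, and prove it by an explicit
bijection. The terms are indexed by the critical group of $A$, and each
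comes from a pair of rational polytopes solving a convex flow problem
and its dual. Weighting the terms by roots of unity gives the
Br\"and\'en--Moci Tutte quasi-polynomial at all positive integers.
Orientations suffice to index the terms, and the polytopes are all
integral, exactly when $A$ is unimodular. The same bijection extends
Chen's formula to the Bollob\'as--Riordan polynomial of an orientable
ribbon graph.
\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial $T_G$ of a graph $G$ is a shift of Whitney's rank
generating polynomial, $T_G(x+1,y+1)=R_G(x,y)$. Chen
\cite[Theorem~1.3]{Chen} found a geometric meaning for its values. For
an orientation $\rho$, let $\bar\kappa_\rho(G;p,q)$ count the pairs
consisting of an integer tension $f$ and an integer flow $g$ of
$(G,\rho)$ with $0\le f\le p$ and $0\le g\le q$. Then
\begin{equation}\label{Chen}
R_G(p,q)=\sum_{[\rho]}\bar\kappa_\rho(G;p,q),
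\end{equation}
where the sum is over the cut-Eulerian equivalence classes of
orientations. Both proofs in \cite{Chen} go through Ehrhart
reciprocity. Other interpretations, by modular tensions and flows, are
due to Reiner \cite{Reiner} and to Breuer and Sanyal \cite{BS}.

Much of this picture is known for regular matroids. Gioan \cite{Gioan}
counted the classes, Backman, Baker, and Yuen \cite{BBY} studied them as
a torsor for the critical group, and Kochol \cite{Kochol} interpreted
the Tutte polynomial by pairs of chains. Regularity is a real barrier:
Gioan and Yuen \cite{GY} proved that every non-regular oriented matroid
has fewer circuit-cocircuit reversal classes than bases, so the literal
analogue of \eqref{Chen} fails already at $p=q=0$. For non-unimodular
matrices, such as those of signed graphs and cell complexes, the closest
results we know are the following. Beck, Breuer, Godkin, and Martin
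\cite{BBGM} proved one-variable reciprocity laws. Backman and Lenz
\cite{BL} expressed arithmetic Tutte polynomials, at infinitely many
points $(1-p,1-q)$, as signed sums over colorings and flows. McDonough
\cite{McD} mapped the critical group of a matrix $(I\mid *)$ onto its
bases, which concerns the single value $p=q=0$.

In this paper we prove \eqref{Chen} for all integer matrices, after
replacing classes of orientations by elements of the critical group.
Fix an integer $r\times E$ matrix $A$ of rank $r$, with columns $a_e$
and matroid $M$. For $X\subseteq E$, let $A_X$ be the submatrix with
columns in $X$, let $r(X)$ be its rank, and put $n(X)=|X|-r(X)$. Let
$G_X$ be the torsion subgroup of $\Z^r/A_X\Z^X$, and put
\[
m(X)=|G_X|,\qquad m_p(X)=|G_X/pG_X|.
\]
Let $N$ be the least positive integer such that $NA_B^{-1}$ is integral
for all bases $B$. We call $A$ \emph{unimodular} if $N=1$. The
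\emph{critical group} (cf.\ \cite{DKM}) is
\[
J(A)=\Z^r/AA^\T\Z^r .
\]

Let $\Psi:\R\to\R$ be the piecewise linear function that interpolates
$j(j-1)/2$ at the integers $j$. For $b\in\Z^r$ define
\begin{align*}
P_b&=\Big\{c\in\R^r:\ c\text{ minimizes }
   \sum_{e}\Psi(1+a_e\cdot c)-b\cdot c\Big\},\\
Q_b&=\Big\{g\in\R^E:\ g\text{ minimizes }
   \sum_{e}\Psi(g_e)\text{ subject to }Ag=b\Big\},
\end{align*}
and let $\mu(b)$ be the minimum value in the second problem. We call
$P_b\times Q_b$ the \emph{complementary polytope} of $b$. Write
$L(P,t)$ for the Ehrhart quasi-polynomial of $P$, and $P^\circ$ for its
relative interior. In analogy with \cite{Chen}, put
\[
\bar\kappa(A;p,q)=\sum_{[b]\in J(A)}L(P_b,p)\,L(Q_b,q).
\]
Let $\kappa(A;p,q)$ be the number of pairs $(c,g)\in\Z_p^r\times\Z_q^E$
such that $Ag=0$ and, for each $e$, exactly one of $a_e\cdot c$ and
$g_e$ is zero. Our main results are as follows.

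\begin{thm}\label{Modular}
{\rm (a)} The sets $NP_b$ and $NQ_b$ are nonempty lattice polytopes.
The residue of $\mu(b)$ modulo $1$, and $P_b,Q_b$ up to lattice
translation, depend only on $[b]\in J(A)$. There is a set
$X_b\subseteq E$ with $\dim P_b=r-r(X_b)$ and $\dim Q_b=n(X_b)$.

{\rm (b)} {\em Decomposition Formula:}
\[
\kappa(A;p,q)=\sum_{[b]\in J(A)}L(P_b^\circ,p)\,L(Q_b^\circ,q).
\]

{\rm (c)} {\em Reciprocity Law:}
\[
\bar\kappa(A;-p,-q)=\sum_{[b]\in J(A)}(-1)^{r+|X_b|}
L(P_b^\circ,p)\,L(Q_b^\circ,q).
\]
\end{thm}

The \emph{Tutte quasi-polynomial} $\widetilde T_A$ of Br\"and\'en and
Moci \cite{BM} is given by
\[
\widetilde T_A(p+1,q+1)=\sum_{X\subseteq E}
m_{pq}(X)\,p^{r-r(X)}q^{n(X)}.
\]

\begin{thm}\label{Main}
For all nonnegative integers $p,q$,
\begin{align}
\bar\kappa(A;p,q)&=\sum_{X\subseteq E}
m_p(X)\,m_q(X)\,p^{r-r(X)}q^{n(X)},\label{Main1}\\
\widetilde T_A(p+1,q+1)&=\sum_{[b]\in J(A)}
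e^{2\pi i\mu(b)}L(P_b,p)\,L(Q_b,q).\label{Main2}
\end{align}
For $p,q\ge1$ the identity \eqref{Main1} comes from an explicit
bijection, under which the term of $X$ counts the points
$(c,g)\in P_b\times Q_b$ with $pc$ and $qg$ integral and
$\{e:a_e\cdot c=\lfloor g_e\rfloor\}=X$.
\end{thm}

The last assertion amounts to a version of \eqref{Main1} with one
variable for each element of $E$.

\begin{cor}[Combinatorial-Geometric Interpretation]\label{Interp}
Let $p,q\ge1$. The number of triples $(b,c,g)$, where $b$ ranges over
representatives of $J(A)$ and $c,g$ are lattice points of $pP_b$ and
$qQ_b$, equals the value at $(p+1,q+1)$ of
\begin{enumerate}
\item[(a)] the Tutte polynomial $T_M$, if and only if $\gcd(pq,N)=1$;
\item[(b)] the quasi-polynomial $\widetilde T_A$, if $\gcd(p,q,N)=1$,
and hence Moci's arithmetic Tutte polynomial \cite{Moci}, if also
$N\mid pq$;
\item[(c)] the arithmetic Tutte polynomial with multiplicity $m^2$, if
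$N\mid p$ and $N\mid q$.
\end{enumerate}
\end{cor}

For a cell complex, the polynomial in (c) is the modified
Tutte--Krushkal--Renardy polynomial \cite{BBC,DM}.

An \emph{orientation} is a vector $\rho\in\{\pm1\}^E$. We put
$y_\rho=(\mathbf 1+\rho)/2$ and $b_\rho=Ay_\rho$.

\begin{thm}\label{Sharp}
The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is unimodular.
\item[(b)] All $P_b$ and $Q_b$ are lattice polytopes.
\item[(c)] Every class in $J(A)$ contains some $b_\rho$.
\end{enumerate}
If $A$ is a reduced incidence matrix of a graph, then \eqref{Main1} is
\eqref{Chen}, term by term.
\end{thm}

One might hope instead to obtain the ordinary $T_M$ at all positive
integers from other lattice polytopes attached to orientations.
Proposition~\ref{NoGo} shows that, for polytopes of the natural
dimensions, this is impossible already for $U_{2,4}$. We prove nothing
about matroids that are not representable over $\mathbb Q$.

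Our last result strengthens \eqref{Chen} for graphs themselves. Let $G$
be a connected graph cellularly embedded in a closed oriented surface,
and let $\gamma(X)$ be the total genus of the spanning ribbon subgraph
with edge set $X$. The Bollob\'as--Riordan polynomial \cite{BR} is
\[
BR_G(x+1,y,z)=\sum_{X\subseteq E}x^{r-r(X)}y^{n(X)}z^{2\gamma(X)}.
\]
For each integer $\theta$, Section~6 defines a finite family of
rational polytopes $\bar\Delta^\theta_\beta\subset\R^r\times\R^E$. For
$\theta=0$ it is Chen's family, up to lattice equivalence.

\begin{thm}\label{Ribbon}
Let $p,q\ge1$ satisfy $q\mid p\theta$, and put $s=q/\gcd(q,\theta)$.
Then
\[
BR_G(p+1,q,1/s)=\sum_\beta\Big|\bar\Delta^\theta_\beta\cap
\big(\tfrac1p\Z^r\times\tfrac1q\Z^E\big)\Big| .
\]
\end{thm}

Every common divisor $s$ of $p$ and $q$ occurs here, with $\theta=q/s$.

\section{Preliminaries}

The assumption that $A$ has independent rows loses nothing. Otherwise
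one expresses the columns in a basis of the lattice of integer vectors
in their real span, which changes no $r(X)$ and no $G_X$.

We identify $\Z_p$ with $\frac1p\Z/\Z\subset\R/\Z$. The Smith normal
form of $A_X$ gives
\begin{equation}\label{Smith}
\begin{split}
\#\{c\in\Z_p^r:A_X^\T c=0\}&=m_p(X)\,p^{r-r(X)},\\
\#\{g\in\Z_q^X:A_Xg=0\}&=m_q(X)\,q^{n(X)}.
\end{split}
\end{equation}
If $I$ is a maximal independent subset of $X$ and $B\supseteq I$ is a
basis, then $G_X$ is a quotient of $G_I$, and $G_I$ embeds in $G_B$.
Thus $N$ is the least positive integer annihilating every $G_X$. In
particular, $m_p(X)$ depends only on $p$ modulo $N$.

We use the following facts of Ehrhart theory \cite{BeckRobins}. If
$P\subset\R^d$ and $NP$ is a nonempty lattice polytope, then
$L(P,t)=|P\cap\frac1t\Z^d|$, for $t\ge1$, is a quasi-polynomial of
period dividing $N$. It satisfies $L(P,0)=1$ and
$L(P,-t)=(-1)^{\dim P}L(P^\circ,t)$.

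Vectors $u,v\in\R^E$ are \emph{sign-orthogonal} if the products
$u_ev_e$ are all zero, or include both a positive and a negative
number. Orthogonal vectors are sign-orthogonal.

The \emph{staircase} is the set
\[
S=\{(s,t)\in\R^2:\ 0\le t-s\le1,\ \text{and } s\in\Z\text{ or }t\in\Z\}.
\]
It is the union of the \emph{steps} $\{j\}\times[j,j+1]$ and
$[j-1,j]\times\{j\}$, $j\in\Z$, and is invariant under translation by
$(1,1)$. The set $S^\circ=S\setminus\Z^2$ consists of the points of $S$
with $0<t-s<1$. The following properties are immediate.
\begin{enumerate}
\item[(S1)] $(s,t)\in S$ if and only if $t-s=\phi(s+t)$, where
$\phi:\R\to[0,1]$ is the distance to $2\Z$.
\item[(S2)] Points $(s,t),(s',t')\in S$ satisfy $(s-s')(t-t')\ge0$,
with equality if and only if they lie on a common step.
\item[(S3)] $S$ is the disjoint union of $\{s=\lfloor t\rfloor\}$ and
$\{t=\lfloor s\rfloor+1\}$.
\end{enumerate}
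We write $(f,g)\in S^E$ when $(f_e,g_e)\in S$ for all $e\in E$.

\section{Complementary polytopes}

The next lemma belongs to the theory of complementarity, and its
ingredients are classical. For tensions and flows, existence goes back
to Minty's monotone networks \cite{Minty}, and the interior point is an
instance of strict complementarity \cite{GT}. The convexity argument is
that of \cite{CPV}. In the orthogonal case the lemma is close to the
fixed point lemma of Bibikov and Zhgoon \cite{BZ}, who also use
Brouwer's theorem. We prove the form that we need.

\begin{lemma}\label{Stair}
Let $\mathcal L\subset\R^E\times\R^E$ be an affine subspace of
dimension $|E|$ such that $f-f'$ and $g-g'$ are sign-orthogonal for all
$(f,g),(f',g')\in\mathcal L$. Then there are steps $I_e$ such that
$\mathcal L\cap S^E=\mathcal L\cap\prod_eI_e$. This polytope is
nonempty, and its relative interior is $\mathcal L\cap(S^\circ)^E$.
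\end{lemma}

\begin{proof}
If two points of $\mathcal L$ have the same value of $h=g-f$, then
their difference is $(u,u)$, and sign-orthogonality forces $u=0$. So
$h$ is a system of affine coordinates on $\mathcal L$. Write
$(f(h),g(h))$ for the point with coordinates $h$.

\emph{Existence.} The map
\[
F:[0,1]^E\to[0,1]^E,\qquad F(h)_e=\phi\big(f(h)_e+g(h)_e\big),
\]
has a fixed point by Brouwer's theorem. By (S1), its fixed points are
the points of $\mathcal L\cap S^E$.

\emph{Convexity.} Let $(u,v)$ be the difference of two points of
$\mathcal L\cap S^E$. By (S2) all $u_ev_e\ge0$, so all $u_ev_e=0$.
Hence in each coordinate the two points lie on a common step, and the
segment between them lies in $S^E$.

\emph{An interior point.} Fix $e$. We claim that some point of
$\mathcal L\cap S^E$ has $0<h_e<1$. Take $x^0\in\mathcal L\cap S^E$.
We may assume that $h^0_e\in\{0,1\}$, so that $x^0_e\in\Z^2$. For
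$0<\delta<1$, replace the $e$th coordinate of $F$ by the constant
$\delta$. A fixed point of the new map is a point
$x^\delta\in\mathcal L$ with $h^\delta\in[0,1]^E$,
$h_e^\delta=\delta$, and $x^\delta_{e'}\in S$ for all $e'\ne e$. By
compactness, $x^\delta$ converges to some $x^*$ along a sequence
$\delta\to h^0_e$. The difference $(u,v)=x^*-x^0$ has $u_e=v_e$, and
$u_{e'}v_{e'}\ge0$ for $e'\ne e$ by (S2). Sign-orthogonality gives
$u_e=v_e=0$, so $x^*_e=x^0_e\in\Z^2$.

Now take $\delta$ far out in the sequence. For each $e'\ne e$, the
point $x^\delta_{e'}$ lies on a step through $x^*_{e'}$. So the
difference $(u',v')=x^\delta-x^*$ has $u'_{e'}v'_{e'}=0$ for all
$e'\ne e$, and sign-orthogonality gives $u'_ev'_e=0$ as well. Thus one
coordinate of $x^\delta_e$ is an integer. Since $h^\delta_e=\delta$, we
have $x_e^\delta\in S^\circ$, which proves the claim.

Averaging over $e$ gives a point $x\in\mathcal L\cap(S^\circ)^E$. Let
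$I_e$ be the unique step containing $x_e$. By the convexity argument,
$\mathcal L\cap S^E=\mathcal L\cap\prod I_e$. Since $\mathcal L$ meets
$\prod I_e^\circ$, the relative interior of this polytope is
$\mathcal L\cap\prod I_e^\circ=\mathcal L\cap(S^\circ)^E$.
\end{proof}

We set up the bijection in a generality that also covers Section~6.
Let $A'$ be a second integer $r\times E$ matrix of rank $r$, and let
$W$ be an integer $E\times E$ matrix. For $x=(c,g)\in\R^r\times\R^E$
put
\[
f=A^\T c+Wg,\qquad Dx=(A'g,\ g-f).
\]
Call $(A,A',W)$ \emph{admissible} if $f$ and $g$ are sign-orthogonal
whenever $A'g=0$. The triple $(A,A,0)$ is admissible, because
$f\cdot g=c\cdot Ag$. Let $\Lambda=\Z^r\times\Z^E$. For
$\beta=(b,k)\in\Lambda$ define
\[
\bar\Delta_\beta=\{(c,g):A'g=b,\ (f,g-k)\in S^E\},
\]
and for $x\in\bar\Delta_\beta$ put
$X(\beta,x)=\{e:f_e=\lfloor g_e-k_e\rfloor\}$. Finally, for
$X\subseteq E$ let
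\[
Z_X=\{(c,g)\in(\R/\Z)^r\times(\R/\Z)^E:\
A'g=0,\ f|_X=0,\ g|_{E-X}=0\}.
\]

\begin{prop}\label{Bij}
Let $(A,A',W)$ be admissible.

{\rm (a)} Each $\bar\Delta_\beta$ is a nonempty rational polytope. A
point of it lies in the relative interior if and only if there is no
$e$ with $f_e,g_e\in\Z$.

{\rm (b)} The group $\Lambda/D\Lambda$ is finite, and
$\bar\Delta_{\beta+Dz}=\bar\Delta_\beta+z$ for $z\in\Lambda$.

{\rm (c)} For any set $\Rep$ of representatives of $\Lambda/D\Lambda$,
the map
\[
\bigsqcup_{\beta\in\Rep}\bar\Delta_\beta\longrightarrow
\bigsqcup_{X\subseteq E}Z_X,\qquad
(\beta,x)\longmapsto\big(X(\beta,x),\ x\bmod\Lambda\big),
\]
is a bijection.
\end{prop}

\begin{proof}
(a) The affine map $x\mapsto(f,g-k)$ is injective, since $A$ has rank
$r$. The space $\{x:A'g=b\}$ has dimension $|E|$. Apply
Lemma~\ref{Stair} to its image.

(b) If $Dx=0$, then $A'g=0$ and $f=g$, so $f=g=0$ and $x=0$. Thus $D$
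is a nonsingular square integer matrix. Let $z=(c^0,g^0)$ and
$f^0=A^\T c^0+Wg^0$. Replacing $(\beta,x)$ by $(\beta+Dz,x+z)$ adds
$(f^0,f^0)$ to $(f,g-k)$. This preserves $S^E$, and also preserves the
set $X(\beta,x)$.

(c) Let $\mathcal U$ be the set of all pairs $(\beta,x)$ with
$\beta\in\Lambda$ and $x\in\bar\Delta_\beta$. Let $\mathcal V$ be the
set of pairs $(X,x)$ with $x\in\R^r\times\R^E$ and
$x\bmod\Lambda\in Z_X$. By (S3), the rule
$(\beta,x)\mapsto(X(\beta,x),x)$ maps $\mathcal U$ to $\mathcal V$.
Again by (S3), the unique preimage of $(X,x)\in\mathcal V$ is given by
\[
b=A'g,\qquad
k_e=\begin{cases}\lfloor g_e\rfloor-f_e&\text{if }e\in X,\\
g_e-\lfloor f_e\rfloor-1&\text{if }e\notin X.\end{cases}
\]
By the proof of (b), this bijection is equivariant for the actions of
$\Lambda$ by $(\beta+Dz,x+z)$ and by $(X,x+z)$. Since $D$ is injective,
each orbit in $\mathcal U$ contains exactly one pair with
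$\beta\in\Rep$. Passing to orbits finishes the proof.
\end{proof}

\section{Modular complementary quasi-polynomials}

In this section and the next, $A'=A$ and $W=0$, so that $f=A^\T c$.
Write $\bar\Delta_b=\bar\Delta_{(b,0)}$. The surjection
$\Lambda\to\Z^r$, $(b,k)\mapsto b-Ak$, has kernel $D(0\times\Z^E)$ and
sends $D(c,g)$ to $AA^\T c$. So it induces an isomorphism
$\Lambda/D\Lambda\simeq J(A)$. In Proposition~\ref{Bij}(c) we may
therefore use the polytopes $\bar\Delta_b$, with $b$ ranging over
representatives of $J(A)$. Part (b) of that proposition gives
\begin{equation}\label{Translate}
\bar\Delta_{b+AA^\T u}=\bar\Delta_b+(u,A^\T u),\qquad u\in\Z^r.
\end{equation}

The next lemma is a case of the duality of convex cost flows.

\begin{lemma}\label{Product}
$\bar\Delta_b=P_b\times Q_b$.
\end{lemma}

\begin{proof}
On each unit square of the integer grid, the function
\[
H(s,t)=\Psi(1+s)+\Psi(t)-st
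\]
is affine in each variable. At lattice points it equals
$(t-s)(t-s-1)/2$, which is nonnegative and vanishes exactly on
$S\cap\Z^2$. Every unit square has a vertex outside $S$. Hence
$H\ge0$, with equality exactly on $S$. If $Ag=b$, then
\[
\Big(\sum_e\Psi(1+a_e\cdot c)-b\cdot c\Big)+\sum_e\Psi(g_e)
=\sum_eH(f_e,g_e)\ge0,
\]
with equality exactly on $\bar\Delta_b$. Since $\bar\Delta_b$ is
nonempty, it is the set of minimizers of the left-hand side. That set
is $P_b\times Q_b$.
\end{proof}

Consequently, for any $(c^0,g^0)\in\bar\Delta_b$,
\begin{equation}\label{Slices}
P_b=\{c:(A^\T c,g^0)\in S^E\},\qquad
Q_b=\{g:Ag=b,\ (A^\T c^0,g)\in S^E\}.
\end{equation}
We also note that $\Psi$ is integral at integers and has slope $j$ on
$[j,j+1]$. Therefore
\begin{equation}\label{PsiMod}
\Psi(t)\equiv\lfloor t\rfloor\,t\pmod 1 .
\end{equation}

\textsc{Proof of Theorem~\ref{Modular}.}
(a) By Proposition~\ref{Bij}(a) and Lemma~\ref{Product}, $P_b$ and
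$Q_b$ are nonempty polytopes. In \eqref{Slices}, each $a_e\cdot c$ and
each $g_e$ is confined to an integer, or to an interval with integer
endpoints. So a vertex $c$ of $P_b$ satisfies $A_B^\T c\in\Z^B$ for
some basis $B$. A vertex $g$ of $Q_b$ is integral outside some basis
$B$, and then $A_B(g|_B)\in\Z^r$. Hence $Nc$ and $Ng$ are integral.

Invariance up to translation is \eqref{Translate}. By \eqref{PsiMod},
adding $A^\T u$ to $g\in Q_b$ changes $\sum\Psi(g_e)$ by
$A^\T u\cdot g=u\cdot b\equiv0$ modulo $1$. So $\mu(b)$ modulo $1$
depends only on $[b]$.

Take $(c^0,g^0)$ in the relative interior of $\bar\Delta_b$, and put
$X_b=\{e:g^0_e\notin\Z\}$. Then $a_e\cdot c^0$ is an integer exactly
for $e\in X_b$. By \eqref{Slices}, near $c^0$ the polytope $P_b$ is cut
out by fixing $a_e\cdot c$ for $e\in X_b$. Near $g^0$ the polytope
$Q_b$ is cut out by $Ag=b$ and by fixing $g_e$ for $e\notin X_b$. This
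gives the dimensions.

(b) Restrict the bijection of Proposition~\ref{Bij}(c) to relative
interior points lying in $\frac1p\Z^r\times\frac1q\Z^E$. By
Proposition~\ref{Bij}(a), their images are the pairs $(X,x)$ in which
$x$ is counted by $\kappa(A;p,q)$ and $X$ is the support of $g$.

(c) Apply Ehrhart reciprocity, and note that
$\dim P_b+\dim Q_b\equiv r+|X_b|$ modulo $2$. \hfill$\Box$

\section{Connection to the Tutte polynomial}

\textsc{Proof of Theorem~\ref{Main}.}
Both sides of each identity are quasi-polynomials with period dividing
$N$ in each variable. So we may assume $p,q\ge1$. By
Proposition~\ref{Bij}(c) and Lemma~\ref{Product}, the points counted by
$\bar\kappa(A;p,q)$ with $\{e:a_e\cdot c=\lfloor g_e\rfloor\}=X$ are in
bijection with
\[
Z_X\cap(\Z_p^r\times\Z_q^E)=
\{c\in\Z_p^r:A_X^\T c=0\}\times\{g\in\Z_q^X:A_Xg=0\}.
\]
Now \eqref{Smith} gives \eqref{Main1} and its refinement.

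For \eqref{Main2}, fix $X$ and let $C=\Z^r/A_X\Z^X$. The first factor
above is $\Hom(C,\Z_p)$, the character group of $C/pC$. For $g$ in the
second factor, lift $g$ to $\frac1q\Z^X$ and let $\delta(g)$ be the
class in $C$ of the integer vector $A_Xg$. This defines a homomorphism
onto the $q$-torsion subgroup $G_X[q]$: if $qv=A_Xw$ with $v,w$
integral, then $v$ represents $\delta(w/q)$. As $|G_X[q]|=m_q(X)$, each
fiber of $\delta$ has $q^{n(X)}$ elements.

Let $(c,g)\in P_b\times Q_b$ be one of the points above. Then $g_e$ is
an integer for $e\notin X$, and $\lfloor g_e\rfloor=a_e\cdot c$ for
$e\in X$. By \eqref{PsiMod},
\[
\mu(b)=\sum_e\Psi(g_e)\equiv\sum_{e\in X}(a_e\cdot c)\,g_e
\equiv c(\delta(g))\pmod1 .
\]
So $X$ contributes $\sum_{c,g}e^{2\pi i\,c(\delta(g))}$ to the
right-hand side of \eqref{Main2}. The sum over $c$ is $|C/pC|$ if
$\delta(g)\in pC$, and is zero otherwise. Since $G_X\cap pC=pG_X$, we
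have
\[
|G_X[q]\cap pC|=|(pG_X)[q]|=|pG_X/pqG_X|.
\]
The contribution of $X$ is therefore
\[
p^{r-r(X)}\,|G_X/pG_X|\cdot|pG_X/pqG_X|\,q^{n(X)}
=m_{pq}(X)\,p^{r-r(X)}q^{n(X)} .
\]
Summing over $X$ gives \eqref{Main2}. \hfill$\Box$
\medskip

\textsc{Proof of Corollary~\ref{Interp}.}
Recall that $N$ is the common exponent of the groups $G_X$. We have
$m_p(X)m_q(X)\ge1$, with equality for every $X$ exactly when
$\gcd(pq,N)=1$. If $\gcd(p,q,N)=1$, then $m_pm_q=m_{pq}$, as one checks
on cyclic groups of prime power order. If $N\mid t$, then $m_t=m$. All
three parts now follow from \eqref{Main1}. \hfill$\Box$
\medskip

\textsc{Remark.} Let $L_1$ denote the polynomial that agrees with $L$
on the integers congruent to $1$ modulo $N$. Corollary~\ref{Interp}(a)
gives the polynomial identity
\[
R_M(x,y)=\sum_{[b]\in J(A)}L_1(P_b,x)\,L_1(Q_b,y).
\]
At $p=q=0$, formula \eqref{Main1} is the Cauchy--Binet formula
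$|J(A)|=\sum_Bm(B)^2$, and \eqref{Main2} becomes
$\sum_{[b]}e^{2\pi i\mu(b)}=\sum_Bm(B)$, where $B$ ranges over the
bases.
\medskip

\textsc{Proof of Theorem~\ref{Sharp}.}
Products of vectors in $\R^E$ are taken coordinatewise. For every
orientation $\rho$ we have $(0,y_\rho)\in\bar\Delta_{b_\rho}$. So
\eqref{Slices} gives
\begin{equation}\label{Orient}
P_{b_\rho}=\{c:0\le\rho A^\T c\le1\},\qquad
Q_{b_\rho}=\{y_\rho-\rho g':0\le g'\le1,\ A(\rho g')=0\}.
\end{equation}

(a)$\Rightarrow$(b) is part of Theorem~\ref{Modular}(a).

(b)$\Rightarrow$(c). Let $(u,g)$ be a lattice point of $\bar\Delta_b$.
By \eqref{Translate}, the point $(0,g-A^\T u)$ lies in
$\bar\Delta_{b-AA^\T u}$. Hence $g-A^\T u\in\{0,1\}^E$, and
$b-AA^\T u$ is some $b_\rho$.

(c)$\Rightarrow$(a). Suppose $N>1$, and choose $X$ minimal with
$G_X\ne0$. Then $X$ is independent. A nonzero element of $G_X$ is
represented by an integer vector $Ag$, with $g\in\R^E$ supported on
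$X$. No $g_e$ with $e\in X$ is an integer. Otherwise $G_{X-e}=0$ would
give $Ag-g_ea_e\in A_{X-e}\Z^{X-e}$, and so $Ag\in A_X\Z^X$. The matrix
$A_X^\T$ is surjective over $\R$ but not over $\Z$, so there is a $c$
with $A_X^\T c\in\Z^X\setminus A_X^\T\Z^r$.

The class of $(c,g)$ lies in $Z_X$. By Proposition~\ref{Bij}(c), after
adding an integer vector we may assume $(c,g)\in\bar\Delta_b$ for some
$b$. We still have $g_e\notin\Z$ for $e\in X$, and
$A_X^\T c\notin A_X^\T\Z^r$. By \eqref{Slices}, every $c'\in P_b$
satisfies $A_X^\T c'=A_X^\T c$. Hence $P_b$ has no lattice point. Since
$0\in P_{b_\rho}$, the class $[b]$ contains no $b_\rho$.

Finally, let $A$ be a reduced incidence matrix of a graph $G$. Then
$N=1$, and $c\mapsto\rho A^\T c$ identifies $\Z^r$ with the integer
tensions of $(G,\rho)$. By \eqref{Orient},
\[
L(P_{b_\rho},p)\,L(Q_{b_\rho},q)=\bar\kappa_\rho(G;p,q).
\]
It remains to match the classes. The vector $\rho(y_\rho-y_\sigma)$ is
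the indicator of the set of edges on which $\rho$ and $\sigma$ differ.
Thus $\rho$ and $\sigma$ are cut-Eulerian equivalent exactly when
\begin{equation}\label{CE}
\rho(y_\rho-y_\sigma)=f'+g'
\end{equation}
for a $0$-$1$ tension $f'$ and a $0$-$1$ flow $g'$ of $(G,\rho)$. If
\eqref{CE} holds, write $\rho f'=A^\T u$ with $u\in\Z^r$. Then
$b_\rho-b_\sigma=AA^\T u$. Conversely, if $b_\rho-b_\sigma=AA^\T u$,
then $(u,y_\sigma+A^\T u)\in\bar\Delta_{b_\rho}$ by \eqref{Translate}.
Now \eqref{Orient} gives \eqref{CE} with $f'=\rho A^\T u$.
\hfill$\Box$
\medskip

In \eqref{Chen}, the two factors attached to $\rho$ have the dimensions
of the cones of nonnegative tensions and nonnegative flows of $\rho$.
In any realization of $U_{2,4}$, every orientation is acyclic or
totally cyclic, so these dimensions are $(2,0)$ or $(0,2)$. The next
statement shows that no equivalence relation on orientations, and no
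choice of lattice polytopes of these dimensions, can restore
\eqref{Chen}.

\begin{prop}\label{NoGo}
There is no finite family of pairs of lattice polytopes $(P_i,Q_i)$,
each pair of dimensions $(2,0)$ or $(0,2)$, such that
$R_{U_{2,4}}(x,y)=\sum_iL(P_i,x)L(Q_i,y)$.
\end{prop}

\begin{proof}
We have $R_{U_{2,4}}=x^2+4x+6+4y+y^2$. The constant term forces six
pairs. The Ehrhart polynomial of a lattice polygon has leading
coefficient at least $1/2$. So the coefficients of $x^2$ and $y^2$
would add up to at least $3$, whereas their sum is $2$.
\end{proof}

\section{Other admissible triples}

We first take the tensions and the flows from different matrices. This
shows that, for $W=0$, the hypothesis of Proposition~\ref{Bij} cannot
be weakened. Primes denote quantities attached to $A'$.

\begin{prop}\label{Pair}
Let $W=0$. The sets $\bar\Delta_{(b,0)}$, $b\in\Z^r$, are all convex if
and only if $(A,A',0)$ is admissible. In that case, for $p,q\ge1$,
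\[
\sum_{[b]\in\Z^r/A'A^\T\Z^r}
\Big|\bar\Delta_{(b,0)}\cap\big(\tfrac1p\Z^r\times\tfrac1q\Z^E\big)\Big|
=\sum_{X\subseteq E}m_p(X)\,m'_q(X)\,p^{r-r(X)}q^{n'(X)}.
\]
\end{prop}

\begin{proof}
Suppose that the triple is admissible. Convexity is
Proposition~\ref{Bij}(a). As in Section~4, the map
$(b,k)\mapsto b-A'k$ identifies $\Lambda/D\Lambda$ with
$\Z^r/A'A^\T\Z^r$. The formula then follows from
Proposition~\ref{Bij}(c) and \eqref{Smith}.

Conversely, suppose that the sets are convex. Since $g$ may be replaced
by $-g$, it suffices to show the following: if $f=A^\T c$, $A'g=0$, and
all $f_eg_e\le0$, then all $f_eg_e=0$. Put $y_e=1$ if $f_e>0$ or
$g_e<0$, and $y_e=0$ otherwise. For small $\epsilon>0$, both
$(\epsilon c,y)$ and $(0,y+\epsilon g)$ lie in $\bar\Delta_{(A'y,0)}$.
So does their midpoint, which forces $f_eg_e=0$ for all $e$.
\end{proof}

The triple $(A,A',0)$ is admissible whenever $A$ and $A'$ realize the
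same oriented matroid. If moreover $N\mid p$ and $N'\mid q$, then
Proposition~\ref{Pair} interprets the arithmetic Tutte polynomial of
the product multiplicity $mm'$ studied in \cite{BL,DM}.

Now let $G$ be an embedded graph as in Theorem~\ref{Ribbon}, with
reduced incidence matrix $A$. Its lattice $\mathcal F$ of integer flows
is a direct summand of $\Z^E$. So we can fix an integer skew-symmetric
matrix $K$ such that $v^\T Ku$ is the intersection number of the cycles
$v,u\in\mathcal F$ on the surface. The triple $(A,A,\theta K)$ is
admissible, since $f\cdot g=c\cdot Ag+\theta g^\T Kg=0$ when $Ag=0$. We
let $\bar\Delta^\theta_\beta$ be its polytopes, one for each class in
$\Lambda/D\Lambda$.
\medskip

\textsc{Proof of Theorem~\ref{Ribbon}.}
By Proposition~\ref{Bij}(c), it is enough to show that
\[
|Z_X\cap(\Z_p^r\times\Z_q^E)|=p^{r-r(X)}q^{n(X)}s^{-2\gamma(X)}.
\]
Let $\mathcal F_X$ be the lattice of integer flows supported on $X$.
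Since $G_X=0$, every $g\in\Z_q^X$ with $A_Xg=0$ is the class of $u/q$
for a unique $u\in\mathcal F_X/q\mathcal F_X$. The remaining condition
for membership in $Z_X$ is
\[
A_X^\T c=-(\theta/q)(Ku)|_X .
\]
This is an equation in $\Z_p^X$, because $q\mid p\theta$. Again since
$G_X=0$, the image of $A_X^\T:\Z_p^r\to\Z_p^X$ is the annihilator of
$\mathcal F_X$, and the kernel has $p^{r-r(X)}$ elements. So the
equation has $p^{r-r(X)}$ solutions if $q\mid\theta\,v^\T Ku$ for all
$v\in\mathcal F_X$, and has none otherwise. This divisibility is
equivalent to $s\mid v^\T Ku$.

The lattice $\mathcal F_X$ has rank $n(X)$ and is the first homology
group of the ribbon subgraph on $X$, a compact oriented surface of
total genus $\gamma(X)$. Its intersection form is the direct sum of
$\gamma(X)$ unimodular symplectic planes and a zero form. Hence exactly
$q^{n(X)}s^{-2\gamma(X)}$ classes $u$ satisfy the condition.
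\hfill$\Box$
\medskip

Take $\theta=1$ and $p=q=t$, and let $bc(X)$ be the number of boundary
components of the ribbon subgraph on $X$. Euler's formula turns
Theorem~\ref{Ribbon} into
\[
\sum_{X\subseteq E}t^{\,bc(X)-1}=\sum_\beta L(\bar\Delta^1_\beta,t).
\]
At $t=0$ this says that there are as many polytopes as spanning
quasi-trees. That number is also the order of the critical group of a
ribbon graph, studied in \cite{MMN,BDK}.

\section{Example}

Consider the following realization of $U_{2,4}$:
\[
A=\begin{pmatrix}1&0&1&1\\0&1&1&-1\end{pmatrix}.
\]
Here $AA^\T=3I$, so $J(A)$ has nine elements. The only nontrivial group
$G_X$ is $G_{\{3,4\}}$, of order $2$, so $N=2$. Let $\Theta$ be the
triangle with vertices $(0,0)$, $(1,0)$, $(\frac12,\frac12)$, for which
$L(\Theta,t)=\lfloor(t+2)^2/4\rfloor$. The classes are of three kinds.
\begin{enumerate}
\item The classes of $(0,0),(0,1),(1,2),(2,2)$ come from acyclic
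orientations. Here $P_b$ is lattice equivalent to $\Theta$, $Q_b$ is a
lattice point, and $\mu(b)\equiv0$.
\item The classes of $(1,0),(1,1),(2,0),(2,1)$ come from totally cyclic
orientations. Here $P_b$ is a lattice point, $Q_b$ is lattice
equivalent to $\Theta$, and $\mu(b)\equiv0$.
\item The class of $b=(3,2)$ comes from no orientation. Here
$P_b=\{(\frac12,\frac12)\}$, $Q_b=\{(1,1,\frac32,\frac12)\}$, and
$\mu(b)=\frac12$.
\end{enumerate}
Let $\chi=1$ if $p$ and $q$ are both even, and $\chi=0$ otherwise. Then
\begin{align*}
\bar\kappa(A;p,q)&=4L(\Theta,p)+4L(\Theta,q)+\chi\\
&=p^2+4p+q^2+4q+5+\gcd(2,p)\gcd(2,q),
\end{align*}
as \eqref{Main1} predicts. For odd $p$ and $q$ this is
$T_{U_{2,4}}(p+1,q+1)$. In \eqref{Main2} the ninth class is counted
with weight $-1$, and we obtain
\begin{align*}
4L(\Theta,p)+4L(\Theta,q)-\chi&=p^2+4p+q^2+4q+5+\gcd(2,pq)\\
&=\widetilde T_A(p+1,q+1).
\end{align*}

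\end{document}
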